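\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{\scshape A short proof of $d$-connectivity on a restricted budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player called Builder sees the edges of $K_n$ in a uniformly random order and has to accept or reject each of them on arrival.
Confirming a conjecture of Frieze, Krivelevich and Michaeli, Lichev showed that, for every fixed $d\ge 2$, Builder can obtain a spanning $d$-connected graph with high probability using $(1+o(1))n\log n/2$ rounds and $(1+o(1))dn/2$ accepted edges.
We give a short, self-contained proof that treats all $d\ge 2$ at once.
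Builder greedily constructs an approximate lift of a small $d$-connected graph, and connectivity is verified by lifting paths.
\end{abstract}
\noindent
\textbf{MSC class:} 05C80, 05C40

\section{Introduction}

The Erd\H{o}s--R\'enyi process needs about $n\log n/2$ edges to become $d$-connected, although about $dn/2$ well-placed edges are enough for this property.
Frieze, Krivelevich and Michaeli~\cite{FKM} introduced a model that asks whether such savings can be made online.
The edges of $K_n$ arrive in a uniformly random order, one per round.
A player, \emph{Builder}, either accepts the arriving edge or loses it for good, and has no knowledge of future rounds.
The aim is to obtain a prescribed property quickly while accepting few edges.

\paragraph{Building on a budget: known results.}
An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$.
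For minimum degree $d$, for $d$-connectivity with $d\ge 3$ and for Hamiltonicity, a linear budget a.a.s.\ suffices already at the hitting time~\cite{FKM}; see also~\cite{KL} for an improved budget in the first case.
If the time may exceed the optimum by a factor of $1+\eps$, then an asymptotically optimal budget is known to suffice for the following properties.
\begin{itemize}
\item Minimum degree $d$, and $d$-connectivity when $d$ is large in terms of $\eps$, by Frieze, Krivelevich and Michaeli~\cite{FKM}.
\item Containing a perfect matching~\cite{Ana,FKM}, and Hamiltonicity (hence $2$-connectivity), by Anastos~\cite{Ana}.
\item $d$-connectivity for every $d\ge 2$, by Lichev~\cite{Lic}. This had been conjectured in the first version of~\cite{FKM}.
\end{itemize}
The proof in~\cite{Lic} consists of two separate arguments.
For $d\ge 4$, it couples the process with a coloured configuration model, explores the $(d-1)$-core of that model and estimates the probability of small cuts.
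For $d\in\{2,3\}$, it merges paths into a long cycle using a theorem on random digraphs from~\cite{KLS}, with a further construction for $d=3$.

\paragraph{The main result.}
Let $G_s$ be the graph on $V(K_n)$ formed by the edges accepted in the first $s$ rounds.
A \emph{$(t,b)$-strategy} is a rule that makes each of the first $t$ decisions from the edges seen so far and never accepts more than $b$ edges.
We give a new proof of Lichev's theorem.

\begin{theorem}[Theorem~1.2 in~\cite{Lic}]\label{thm main}
Let $d\ge 2$ be an integer and let $\eps>0$.
Whenever $t\ge(1+\eps)n\log n/2$ and $b\ge(1+\eps)dn/2$, Builder has a $(t,b)$-strategy under which $G_t$ is a.a.s.\ $d$-connected.
\end{theorem}

\noindent
Our strategy is deterministic and, like the one in~\cite{Lic}, independent of $\eps$.
The probabilistic part of the proof consists of three union bounds.

\paragraph{Outline of the proof of Theorem~\ref{thm main}.}
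Builder fixes a $d$-regular $d$-connected graph $F$ on a slowly growing number $k$ of vertices, and splits $V(K_n)$ into $k$ equal parts indexed by $V(F)$.
In the first stage, Builder greedily constructs a matching between every two parts that are adjacent in $F$, and a forest inside each of the first $d$ parts.
The matchings are almost perfect, and each forest has one tree covering almost all of its part.
Any $d-1$ vertices meet at most $d-1$ parts.
Their deletion therefore leaves one of the $d$ trees untouched, and the untouched parts still span a connected subgraph of $F$.
Almost every vertex can reach that tree by following a path of $F$ through the matchings.
In the second stage, each of the $o(n)$ exceptional vertices receives $d$ edges to non-exceptional ones.

The plan of building greedy matchings and then repairing $o(n)$ vertices comes from~\cite{FKM,Lic}, and Lemma~\ref{lem repair} is a version of Lemma~2.4 in~\cite{Lic}.
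The rule for building forests is the connectivity strategy described in~\cite{FKM}.
Replacing the vertices of a graph by sets and its edges by perfect matchings produces a \emph{lift}, and the connectivity of random lifts was studied by Amit and Linial~\cite{AL}.
Disjoint connected sets also serve as a certificate of vertex connectivity in~\cite{CGK}.
The new ingredient here is the combination of a lift with $d$ connected parts, which makes the verification of $d$-connectivity deterministic.

\paragraph{Notations.}
We write $[k]=\{1,\dots,k\}$, $V=V(K_n)$ and $N=\binom n2$.
For a graph $G$ and a vertex set $U$, the graph $G\setminus U$ is obtained by deleting the vertices in $U$.
A graph $G$ with more than $d$ vertices is \emph{$d$-connected} if $G\setminus U$ is connected whenever $|U|\le d-1$.
Throughout, $d\ge 2$ and $\eps>0$ are fixed, $n$ is large, and
\[
k=2\lfloor\log\log\log n\rfloor,\qquad
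a=\big\lceil n/(\log n)^{1/4}\big\rceil,\qquad
m=\big\lceil n\sqrt{\log n}\,\big\rceil .
\]
Finally, $\Gamma$ denotes the graph on $V$ of all edges proposed in the first $m$ rounds, whether accepted or not.

\section{Preliminaries}

The graph $F$ is given by a classical construction of Harary~\cite{Har}. We include the verification for completeness.

\begin{lemma}\label{lem Harary}
For every even $k>d$, there is a $d$-regular $d$-connected graph $F$ with vertex set $[k]$.
\end{lemma}
\begin{proof}
Put $h=\lfloor d/2\rfloor\ge 1$ and arrange $[k]$ in cyclic order.
Join two vertices if their cyclic distance is at most $h$ and, when $d$ is odd, also if it equals $k/2$.
This graph is $d$-regular.

Delete at most $d-1$ vertices.
Two cyclically consecutive survivors are adjacent unless the gap between them contains at least $h$ deleted vertices.
So the survivors span a connected graph unless there are two such gaps.
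In that case $d=2h+1$, and the deleted set consists of exactly two gaps of size $h$.
After a rotation, the survivors form the two arcs $\{1,\dots,x\}$ and $\{x+h+1,\dots,k-h\}$, where $1\le x\le k/2-h$.
Each arc is connected, and the edge from $1$ to $1+k/2$ joins them.
\end{proof}

The next lemma contains everything we need to know about the first $m$ rounds.

\begin{lemma}\label{lem Gamma}
A.a.s.\ the graph $\Gamma$ has the following properties.
\begin{enumerate}[\rm (i)]
\item Any two disjoint sets of at least $a$ vertices each are joined by an edge.
\item Every vertex has degree less than $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two given disjoint sets of size $a$ have no edge of $\Gamma$ between them with probability at most $(1-a^2/N)^m\le \mathrm{e}^{-2a^2m/n^2}\le \mathrm{e}^{-2n}$.
Hence (i) fails with probability at most $4^n\mathrm{e}^{-2n}=o(1)$.
A given star with $a$ edges lies in $\Gamma$ with probability at most $(m/N)^a\le n^{-a/2}$.
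Hence (ii) fails with probability at most $n2^n n^{-a/2}$, which is $o(1)$ because $a\log n\gg n$.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}

Fix a graph $F$ as in Lemma~\ref{lem Harary}, and a partition of $V$ into parts $V_1,\dots,V_k$ whose sizes differ by at most one.

\bigskip\noindent
\textbf{Stage 1: lifting $F$.} ($m=o(n\log n)$ rounds, at most $(1+o(1))dn/2$ accepted edges)

\medskip\noindent
Builder maintains a matching $M_{ij}$ between $V_i$ and $V_j$ for every $ij\in E(F)$, and a spanning forest on $V_i$ for every $i\in[d]$.
Initially, none of them has any edges.
During the first $m$ rounds, a proposed edge is accepted in exactly two cases:
\begin{itemize}
\item it joins $V_i$ to $V_j$ for some $ij\in E(F)$, and neither of its ends is covered by $M_{ij}$ yet;
\item it joins two different trees of the forest on $V_i$ for some $i\in[d]$.
\end{itemize}
The edge is then added to the corresponding matching or forest.
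Since there are $dk/2$ matchings and $d$ forests, and $k\to\infty$, the number of edges accepted in this stage is at most
\begin{equation}\label{eq budget}
(dk/2+d)\lceil n/k\rceil=(1+o(1))dn/2 .
\end{equation}

After round $m$, let $L$ be the graph on $V$ formed by all the matchings, and for $i\in[d]$ let $T_i$ be a largest tree of the forest on $V_i$.
Call a vertex $v\in V_i$ \emph{defective} if it is not covered by $M_{ij}$ for some $ij\in E(F)$, or if $i\in[d]$ and $v$ is not in $T_i$.
Call a vertex \emph{bad} if its distance in $L$ from some defective vertex is at most $k-1$, and \emph{good} otherwise.

\begin{lemma}\label{lem few bad}
If $\Gamma$ has property {\rm (i)}, then there are at most $a(k+2)d^{k+1}=o(n)$ bad vertices.
\end{lemma}
\begin{proof}
Let $ij\in E(F)$, and let $X\subseteq V_i$ and $Y\subseteq V_j$ be the sets of vertices not covered by $M_{ij}$.
No edge of $\Gamma$ joins $X$ to $Y$, since Builder would have accepted it.
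By (i), one of the two sets has fewer than $a$ vertices.
Their sizes differ by at most one, so $|X|+|Y|<2a$.

Let $i\in[d]$.
For the same reason, no edge of $\Gamma$ joins two different trees of the forest on $V_i$.
List these trees in any order, and let $T$ be the first one at which the total number of listed vertices reaches $a$ (note that $|V_i|\ge a$).
The trees before $T$ contain fewer than $a$ vertices in total and, by (i), so do the trees after $T$.
Thus $T$, and hence also $T_i$, misses fewer than $2a$ vertices of $V_i$.

Altogether, at most $2a(dk/2+d)=ad(k+2)$ vertices are defective.
As $L$ has maximum degree at most $d$, each of them is within distance $k-1$ of at most $1+d+\dots+d^{k-1}\le d^k$ vertices.
This gives the stated bound, which is $o(n)$ because $(k+2)d^{k+1}=(\log\log n)^{O(1)}$.
\end{proof}

The following deterministic lemma is the key step.

\begin{lemma}\label{lem connected}
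Let $G\supseteq G_m$ be a graph on $V$ in which every bad vertex has at least $d$ good neighbours. Then $G$ is $d$-connected.
\end{lemma}
\begin{proof}
Fix $U\subseteq V$ with $|U|\le d-1$, and let $I=\{i\in[k]: V_i\cap U\ne\emptyset\}$.
Since $|I|\le d-1$, we may choose $r\in[d]\setminus I$.
The tree $T_r$ is contained in $G\setminus U$, so it suffices to connect every vertex $v\in V\setminus U$ to $T_r$ in $G\setminus U$.

Suppose that $v$ is good, and let $V_{i_0}$ be its part.
As $F$ is $d$-connected, the graph $F\setminus(I\setminus\{i_0\})$ contains a path $i_0,i_1,\dots,i_\ell=r$, where $0\le\ell\le k-1$.
Set $v_0=v$ and, for $s=1,\dots,\ell$, let $v_s\in V_{i_s}$ be the partner of $v_{s-1}$ in the matching $M_{i_{s-1}i_s}$.
Every vertex reached in this way is within distance $k-1$ of $v$ in $L$, so it is not defective.
Hence each of the required partners exists, and $v_\ell\in V_r$ lies in $T_r$.
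Moreover, $v_0\notin U$ by assumption, and $v_1,\dots,v_\ell\notin U$ because $i_1,\dots,i_\ell\notin I$.
Thus $v_0v_1\dots v_\ell$ is a path from $v$ to $T_r$ in $G\setminus U$.

If $v$ is bad, then it has a good neighbour outside $U$, and we have just connected that neighbour to $T_r$.
\end{proof}

\noindent
\textbf{Stage 2: attaching the bad vertices.} (the remaining rounds, $o(n)$ accepted edges)

\medskip\noindent
If $\Gamma$ violates (i) or (ii), Builder accepts nothing more.
Otherwise, from round $m+1$ on, Builder accepts for every bad vertex the first $d$ proposed edges that join it to good vertices, and rejects all other edges.
The labels good and bad stay as they were after round $m$.

\begin{lemma}\label{lem repair}
Let $t=\lceil(1+\eps)n\log n/2\rceil$. A.a.s.\ every bad vertex has at least $d$ good neighbours in $G_t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem Gamma}, we may condition on an outcome of the first $m$ rounds for which (i) and (ii) hold.
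The estimates below are uniform over such outcomes.
Fix a bad vertex $v$, and let $E_v$ be the set of edges of $K_n$ that join $v$ to a good vertex and do not lie in $\Gamma$.
By Lemma~\ref{lem few bad} and (ii), we have $|E_v|=(1-o(1))n$.

Consider a round in $[m+1,t]$ before which fewer than $d$ edges of $E_v$ have been proposed.
Given the past, this round proposes an edge of $E_v$ with probability at least $(|E_v|-d)/N$ and at most $n/(N-t)$.
Therefore, the probability that fewer than $d$ edges of $E_v$ are proposed by round $t$ is at most
\[
\sum_{j=0}^{d-1}\binom{t-m}{j}\left(\frac{n}{N-t}\right)^{j}\left(1-\frac{|E_v|-d}{N}\right)^{t-m-j}
\le O\big((\log n)^{d-1}\big)\exp\left(-(1-o(1))\frac{2t}{n}\right)
= n^{-1-\eps+o(1)},
\]
where we used $m=o(t)$.
A union bound over the at most $n$ bad vertices proves the lemma.
\end{proof}

By~\eqref{eq budget} and Lemma~\ref{lem few bad}, Builder never accepts more than $(1+o(1))dn/2+d\cdot o(n)\le b$ edges, however long the process runs.
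By Lemmas~\ref{lem connected} and~\ref{lem repair}, Builder's graph is a.a.s.\ $d$-connected after round $\lceil(1+\eps)n\log n/2\rceil$, and it remains so in all later rounds.
This proves Theorem~\ref{thm main}. \qed

\end{document}
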